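\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Crt}{\mathrm{Crt}_{N,\ell}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A short second moment computation for the saddles\\ of the spherical $p$-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Auffinger and Gold on the spherical pure $p$-spin model: where the complexity of saddles of a fixed index is positive, the second moment of their number grows at twice the rate of the first. The index constraint is handled by Markov's inequality for spherical integrals. The proof uses no local law, no Dyson Brownian motion and no computer evaluation.
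\end{abstract}

\section{Introduction}

If one critical point of a random landscape is a saddle of index $\ell$, how much more likely is a second one to be? This question decides whether the second moment of the number of saddles matches the first. For the spherical pure $p$-spin model, the first moment was found by Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC}. Subag \cite{Sub} computed the second moment with no condition on the index, and Auffinger and Gold \cite{AG} treated every fixed index. We prove the main theorem of \cite{AG} by a more elementary route.

Fix integers $p\ge3$ and $\ell\ge0$, and put $n=p-1$. For an array $J$ of independent standard Gaussians, let
\[
f(\sigma)=\sum_{i_1,\dots,i_p=1}^N J_{i_1,\dots,i_p}\,\sigma_{i_1}\cdots\sigma_{i_p},
\qquad \sigma\in\mathbb S^{N-1}\subset\R^N .
\]
The usual Hamiltonian on the sphere of radius $\sqrt N$ is $H_N(\sqrt N\sigma)=\sqrt Nf(\sigma)$. Let $\Crt(u)$ count the critical points at which $H_N<Nu$ and the Hessian has index $\ell$, that is, exactly $\ell$ negative eigenvalues. For $x\ge2$ define
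\[
I(x)=\frac12\int_2^x\sqrt{z^2-4}\,dz,\qquad
\Theta(x)=\frac12\log n-\frac{p-2}{4p}x^2,\qquad
S(x)=\Theta(x)-(\ell+1)I(x).
\]
The threshold energy is $E_\infty=2\sqrt{n/p}$, and the complexity at $u\le-E_\infty$ is
$\Sigma_\ell(u)=S(-u\sqrt{p/n})$. This function is increasing, and its zero is denoted by $-E_\ell$.

\begin{thm}\label{thm:main}
For all $p\ge3$, $\ell\ge0$ and $u<-E_\infty$,
\[
\lim_{N\to\infty}\frac1N\log\E\big[\Crt(u)^2\big]=\max\{\Sigma_\ell(u),\,2\Sigma_\ell(u)\}.
\]
In particular, for $u\in(-E_\ell,-E_\infty)$,
\[
\lim_{N\to\infty}\frac1N\log\E\big[\Crt(u)^2\big]
=2\lim_{N\to\infty}\frac1N\log\E\,\Crt(u)=2\Sigma_\ell(u).
\]
\end{thm}

\begin{rmk}
The second display is \cite[Theorem 1.2]{AG}. That paper also states the refinement $\Crt(u)/\E\,\Crt(u)\to1$, with a summary of a proof whose details are deferred. We do not prove the refinement.
\end{rmk}

We owe several things to earlier work. The two-point Kac--Rice setting, including the law of the two Hessians and the function $Q$ below, is Subag's \cite{Sub}; see \cite{SZ,Survey} for later developments. Estimating extreme eigenvalues by tilting with spherical integrals is an idea of Guionnet and Husson \cite{GH1,GH2}, which rests on the asymptotics of Guionnet and Ma\"ida \cite{GM}. In the physics literature, Ros, Biroli and Cammarota \cite{RBC} related stationarity of the two-point complexity in the overlap to the vanishing of an isolated Hessian eigenvalue. Our identity \eqref{eq:Qprime} is closely related to that observation. Ros \cite{Ros} computed the large deviations of the lowest eigenvalue of a single conditioned Hessian, viewed as a GOE matrix with a rescaled last row and a shifted corner.

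\subsection{Idea of the proof and what is new}

The Kac--Rice formula leads to two correlated Hessians, at points with overlap $r$, and one needs the probability that both have index $\ell$. In \cite{AG}, an isotropic local law moves the index to GOE minors. A pathwise large deviation principle for Dyson Brownian motion is then extended to the $\ell$th eigenvalue and contracted to two times. The resulting rate function is optimized with the help of \cite[Lemma 7]{Sub}, one step of which is checked by computer.

We do not compute a rate function. Without the index constraint, pairs at overlap $r$ have growth rate $2\Theta-2I+Q(r)$, where $Q(0)=0$ and $Q(1)=-\Theta$. There are two cases.
\begin{enumerate}
\item[(1)] If $Q(|r|)\le Q(1)$, we ignore one Hessian. By interlacing, the index of the other costs at least $(\ell-1)I$. The rate is then at most $S$, which is that of the first moment.
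\item[(2)] If $Q(|r|)>Q(1)$, we show that $Q(|r|)\le0$ and that the two indices cost $2\ell I$, as they would for independent matrices. A Hessian of index $\ell$ makes a normalized spherical integral at least $e^{N\ell I-o(N)}$, while the product of the two integrals has subexponential mean. The rate is then at most $2S$.
\end{enumerate}
In case (2) we first rescale the last row and column of each Hessian. This preserves the index exactly, so no local law is needed.

\section{Notation and main inputs}

We use the Kac--Rice formula, B\'ezout's theorem, Wigner's semicircle law, Gaussian concentration, and the following first moment asymptotics. Everything else is proved here.

\begin{thm}[{\cite[Theorem 2.5]{ABC}}]\label{thm:ABC}
For every $u\le-E_\infty$, $\ \lim_{N\to\infty}\frac1N\log\E\,\Crt(u)=\Sigma_\ell(u)$.
\end{thm}

Call $-\sqrt{p/(nN)}\,f(\sigma)$ the \emph{depth} of $\sigma$. Below, $x$ ranges over a fixed interval $[x_-,x_+]\subset(2,\infty)$. Constants $c,C>0$ and all $o(\cdot)$, $O(\cdot)$ bounds are deterministic and depend only on $p,\ell,x_\pm$. In particular they are uniform in $x$ and in the overlap. Write
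\[
x=\theta+1/\theta\quad\text{with }\theta>1,\qquad y=\theta^2 .
\]
Then $I(x)=\frac14(y-1/y)-\log\theta$, and the semicircle law $\mu_{\rm sc}$ on $[-2,2]$ satisfies
\begin{equation}\label{eq:sc}
\int\frac{\mu_{\rm sc}(dz)}{x-z}=\frac1\theta,\qquad
\Omega(x):=\int\log(x-z)\,\mu_{\rm sc}(dz)=\log\theta+\frac1{2y}=\frac{x^2}4-\frac12-I(x).
\end{equation}

For an overlap $r\in(-1,1)$, put
\[
\delta=1-r^2,\quad s=r^{p-2},\quad m=\frac{1-r^{2n}}{1-r^2},\quad
\omega=\frac nm,\quad h=\omega s,\quad \tau=1-sh,\quad \nu=(p-2)\delta .
\]
Here $\omega>1$, and $|h|<1$ by the AM--GM inequality, with $|h|\to1$ as $|r|\to1$. The \emph{overlap function} is
\begin{equation}\label{eq:Q}
Q(r)=-\frac12\log m+\frac np\,x^2g(r),\qquad
g(r)=\frac{r^p-r^{2n}}{1-r^{2n}+ns\delta}=\frac{(m-1)s}{(1+s)(m+ns)} .
\end{equation}
The last expression extends to $r=1$, with $g(1)=(n-1)/(4n)$. It shows that
\[
Q(0)=0,\qquad Q(1)=-\Theta(x),\qquad Q(r)\le Q(|r|).
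\]

Fix unit vectors with $\langle\sigma_1,\sigma_2\rangle=r$, and let $\prob_r$ be the law of $J$ given that both are critical points. In each tangent space, take a common orthonormal basis of $\{\sigma_1,\sigma_2\}^\perp$, followed by the unit tangent to the oriented great circle through the two points. Let $x_i$ be the depth of $\sigma_i$, and let $M_i=\nabla^2f(\sigma_i)/\sqrt{Npn}$. The next lemma is a condensed form of the covariance computation in \cite{Sub}. We derive it in the appendix.

\begin{lem}\label{lem:law}
Under $\prob_r$,
\[
M_i=\begin{pmatrix}x_i-G_i&Z_i\\ Z_i^T&q_i\end{pmatrix},
\]
where $(G_1,G_2)$, $(Z_1,Z_2)$ and $(x_1,x_2,q_1,q_2)$ are independent and centered Gaussian, with the following properties.
\begin{enumerate}
\item[(1)] $\Var(\tr G_1A_1+\tr G_2A_2)=\frac2N\tr(A_1^2+A_2^2+2sA_1A_2)$ for symmetric $A_1,A_2$. Thus each $G_i$ is a GOE matrix of size $N-2$ with off-diagonal variance $1/N$.
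\item[(2)] $\Var(\langle Z_1,\xi_1\rangle+\langle Z_2,\xi_2\rangle)=\frac1N\big(\tau|\xi_1|^2+\tau|\xi_2|^2+2\rho\langle\xi_1,\xi_2\rangle\big)$, where $\rho=r^{p-3}(1-\omega)$.
\item[(3)] $(x_1+x_2)/2$ has variance $p/(2nN(1-g))$.
\item[(4)] Given $(x_1,x_2)$, the mean of $q_i$ is linear in $(x_1,x_2)$, with coefficients continuous in $r$. It equals $x\tau/(1+h)$ when $x_1=x_2=x$. The conditional covariance matrix of $(q_1,q_2)$ is at most $2b/N$ times the identity, where $b=0$ for $p=3$, and for $p\ge4$
\[
b=1+|K|\le2,\qquad K=r^{p-4}\big(r^4-2\nu r^2+\tfrac12\nu(\nu-\delta)\big).
\]
\end{enumerate}
\end{lem}

We need little information about the bulk of the spectrum. Put $|z|_*=\max\{|z|,x_--2\}$. Call a symmetric matrix $M$ of size $N-O(1)$ \emph{regular} if
\begin{equation}\label{eq:reg}
\|M\|\le N^{O(1)},\qquad \tr\log|M|_*=N\Omega(x)+o(N),\qquad \tr|M|_*^{-1}=N/\theta+o(N).
\end{equation}
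Compression to a hyperplane changes the eigenvalue counting function by at most one. If $\|M\|\le N^{O(1)}$, it therefore changes both traces by $O(\log N)$, uniformly in the hyperplane. Such an $M$ is regular if and only if its compression is.

Let $\mathcal R$ be the event that the Euclidean norm $\|J\|$ is at most $N^p$ and that, for $M=x-G_1$ and $M=x-G_2$, both traces in \eqref{eq:reg} are within $N^{2/3}$ of their means. These traces are $O(1)$-Lipschitz functions of standard Gaussian vectors, as in \cite{GZ}. Under $\prob_r$, the array $J$ is an orthogonal projection of a standard Gaussian vector of dimension $N^p$. Gaussian concentration thus gives
\begin{equation}\label{eq:bad}
\prob_r(\mathcal R^c)\le Ce^{-cN^{4/3}},\qquad \E_r\|J\|^{4N-4}\le e^{O(N\log N)} .
\end{equation}
By Wigner's law and \eqref{eq:sc}, the matrices $x-G_i$ are regular on $\mathcal R$. If also $|x_i-x|\le1/N$, then $x_i-G_i$ and $M_i$ are regular, since $\|M_i\|\le C\|J\|$.

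\section{Proof of the main result}

We deduce Theorem~\ref{thm:main} from three statements, which are proved in Sections~\ref{sec:bounds} and~\ref{sec:calc}. Consider the window $W_x=(x,x+1/N)$. Let $Y_x$ count the ordered pairs $\sigma_1\ne\pm\sigma_2$ of critical points of index $\ell$ with both depths in $W_x$. Let $\mathcal I$ be the event that $M_1$ and $M_2$ both have index $\ell$, and set
\[
\pi_N(r)=\sup_{x_1,x_2\in W_x}\prob_r(\mathcal I\cap\mathcal R\mid x_1,x_2).
\]

\begin{prop}\label{prop:KR}
We have
\[
\E Y_x\le Ce^{-cN^{4/3}}+\sup_{|r|<1}\ \pi_N(r)\,e^{N[2\Theta(x)-2I(x)+Q(|r|)]+o(N)} .
\]
\end{prop}

\begin{prop}\label{prop:index}
{\rm(i)} For every $r\in(-1,1)$, $\ \pi_N(r)\le e^{-N(\ell-1)I(x)+o(N)}$.

{\rm(ii)} If $Q(|r|)>Q(1)$, then $\pi_N(r)\le e^{-2N\ell I(x)+o(N)}$.
\end{prop}

\begin{lem}\label{lem:Q}
If $r\in[0,1)$ and $Q(r)>Q(1)$, then
\[
x^2<2\,\frac{\omega+1}{\omega-1}\log\omega,\qquad h\le y^{-2},\qquad Q(r)\le0 .
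\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=\Crt(u)$. Since $\E X^2\ge\max\{\E X,(\E X)^2\}$, the lower bound follows from Theorem~\ref{thm:ABC}.

For the upper bound, take $x_-=-u\sqrt{p/n}$, and take $x_+$ so large that $\log n+S(x_+)\le S(x_-)$. Consider the supremum in Proposition~\ref{prop:KR}. If $Q(|r|)\le Q(1)=-\Theta$, Proposition~\ref{prop:index}(i) bounds its exponential rate by
\[
2\Theta-2I-\Theta-(\ell-1)I=S .
\]
Otherwise $Q(|r|)\le0$ by Lemma~\ref{lem:Q}, and Proposition~\ref{prop:index}(ii) bounds the rate by
\[
2\Theta-2I-2\ell I=2S .
\]
As $S$ is decreasing, uniformly in $x\in[x_-,x_+]$ we get
\begin{equation}\label{eq:Y}
\E Y_x\le e^{N\max\{\Sigma_\ell(u),\,2\Sigma_\ell(u)\}+o(N)} .
\end{equation}

Let $X_+$ count the critical points of index $\ell$ and depth greater than $x_+$. Almost surely $f$ is a Morse function, so its critical points give nonsingular solutions $(\sigma,\mu)$ of the system $\partial_jf(\sigma)=\mu\sigma_j$, $|\sigma|^2=1$. By B\'ezout's theorem there are at most $2n^N$ of them. Hence $\E X_+^2\le2n^N\E X_+\le e^{N\Sigma_\ell(u)+o(N)}$.

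Cover $(x_-,x_+]$ by $O(N)$ windows $W_x$. The square of the count in $W_x$ is at most $Y_x+2X$. By Cauchy--Schwarz,
\[
X^2\le O(N)\Big(X_+^2+\sum_x(Y_x+2X)\Big).
\]
Take expectations and apply \eqref{eq:Y} and Theorem~\ref{thm:ABC}.
\end{proof}

\section{Index constraints and exponential bounds}\label{sec:bounds}

\subsection{Proof of Proposition~\ref{prop:KR}}

We apply the Kac--Rice formula \cite[Chapter 6]{AW} to the pair of gradients. This gives the formula of \cite[Lemma 4]{Sub}, with the indicator of the index inserted:
\[
\E Y_x=|\mathbb S^{N-1}||\mathbb S^{N-2}|\Big(\frac{Nn}{2\pi}\Big)^{N-1}
\int_{-1}^1\frac{m^{-(N-2)/2}}{\sqrt{\delta(1-\chi^2)}}\,
\E_r\big[|\det M_1\det M_2|\,;\ \mathcal I,\ x_1,x_2\in W_x\big]\,dr .
\]
Here $\chi=r^p-ns\delta$ is the correlation of the last coordinates of the two gradients. We check in the appendix that $1-\chi^2\ge c\delta$. By Stirling's formula, the factor before the integral is $(en)^Ne^{o(N)}$.

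The determinants cancel the singularity $1/\delta$. Along the great circle, the gradient vanishes at $\pm\sigma_1$ and $\pm\sigma_2$. Its second derivative is at most $C\|J\|$, and its derivative at $\sigma_i$ is the last column of the Hessian. Each $\sigma_i$ is within distance $C\sqrt\delta$ of another of these four zeros. By Taylor's formula, the last column of $M_i$ has norm at most $C\sqrt\delta\|J\|$. The same bound holds for the smallest singular value, so
\[
|\det M_i|\le C\sqrt\delta\,\|J\|\det|M_i|_*
\qquad\text{and}\qquad
|\det M_i|\le\sqrt\delta\,(C\|J\|)^{N-1}.
\]

By the second bound, \eqref{eq:bad} and Cauchy--Schwarz, the event $\mathcal R^c$ contributes at most $Ce^{-cN^{4/3}}$ to $\E Y_x$. On $\mathcal R\cap\{x_1,x_2\in W_x\}$, the first bound gives $|\det M_1\det M_2|\le\delta\,e^{2N\Omega(x)+o(N)}$. By Lemma~\ref{lem:law}(3),
\[
\prob_r(x_1,x_2\in W_x)\le\prob_r\big(\tfrac12(x_1+x_2)>x\big)\le e^{-N\frac np x^2(1-g)} .
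\]
It remains to add the exponents, using \eqref{eq:sc}:
\[
1+\log n-\tfrac12\log m+2\Omega-\tfrac np x^2(1-g)=2\Theta-2I+Q(r)\le2\Theta-2I+Q(|r|).
\]
This proves the proposition. \qed

\subsection{Inputs to the proof of Proposition~\ref{prop:index}}

For a symmetric matrix $M$ and a fixed $j\ge0$, define
\[
\mathcal Z_j(M)=\int\exp\Big(\frac{N\theta}2\tr\big((x-M)P\big)-\frac{Njy}4\Big)\,dP,
\]
where $dP$ is the uniform probability measure on orthogonal projections of rank $j$. The next lemma is one half of the asymptotics in \cite{GM,GH2}. We prove it directly.

\begin{lem}\label{lem:sph}
If $M$ is regular and has index at least $j$, then $\mathcal Z_j(M)\ge e^{NjI(x)-o(N)}$.
\end{lem}

\begin{proof}
Let $j=1$, and let $M$ have eigenvalues $\mu_1\le\dots\le\mu_d$ with $\mu_1<0$. The last $d-1$ coordinates of a uniform unit vector $v$ have density at least $1/|\mathbb S^{d-1}|$ on the unit ball. Hence
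\[
\int e^{-\frac{N\theta}2\langle v,Mv\rangle}dv\ \ge\
\frac1{|\mathbb S^{d-1}|}\int_{|z|\le1}\exp\Big(-\frac{N\theta}2\sum_{k\ge2}|\mu_k|_*\,z_k^2\Big)dz .
\]
The integrand is proportional to a Gaussian density, under which $|z|^2$ has mean $1/y+o(1)$ by \eqref{eq:reg}. By Markov's inequality, the unit ball carries a fraction at least $1-1/y-o(1)\ge c$ of its mass. So the right side is at least
\[
\frac c{|\mathbb S^{d-1}|}\prod_{k\ge2}\Big(\frac{2\pi}{N\theta|\mu_k|_*}\Big)^{1/2}
=e^{-\frac N2(1+\log\theta+\Omega(x))+o(N)} .
\]
Since $\frac12\theta x-\frac14y-\frac12(1+\log\theta+\Omega(x))=I(x)$, the case $j=1$ follows.

For $j>1$, write $P=vv^T+P'$, where $v$ is uniform and $P'$ is a uniform projection of rank $j-1$ in $v^\perp$. The compression of $M$ to $v^\perp$ is regular, uniformly in $v$, and has index at least $j-1$. Integrate over $P'$ by induction, and then over $v$.
\end{proof}

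\begin{lem}\label{lem:beta}
Let $\Pi_1,\Pi_2$ be independent uniform projections of rank $\ell\ge1$ in dimension $d=N-O(1)$, and let $a$ be a diagonal entry of $\Pi_1$. Then
\[
\E\,e^{\frac N2(a+a^2/2+a^3/3)}\le N^{O(1)},\qquad \E\,e^{\frac N2\tr\Pi_1\Pi_2}\le N^{O(1)} .
\]
\end{lem}

\begin{proof}
The variable $a$ has the beta density $O(N^{\ell/2})\,a^{\ell/2-1}(1-a)^{(d-\ell)/2-1}$, and $1-a\le e^{-a-a^2/2-a^3/3}$. This gives the first bound.

Next write $\tr\Pi_1\Pi_2=\sum_{k\le\ell}|\Pi_1v_k|^2$ for a uniform orthonormal frame $(v_k)$. Given $\Pi_1$ and $v_1,\dots,v_{k-1}$, the vector $v_k$ is uniform on the unit sphere of $\{v_1,\dots,v_{k-1}\}^\perp$. On that space the form $|\Pi_1v|^2$ has rank at most $\ell$ and norm at most one, so it is dominated by a projection of rank $\ell$. Apply the first bound $\ell$ times.
\end{proof}

The last input chooses the scale of the last row. It is proved in Section~\ref{sec:scale}. Its hypothesis gives $|s|y\le|h|y<1$, by Lemma~\ref{lem:Q}.

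\begin{lem}\label{lem:scale}
Suppose that $Q(|r|)>Q(1)$, and set
\[
\gamma=\frac{1-hy}{1+h},\qquad B=\frac1{\tau^2}\Big(b+\frac{y\rho^2}{1-|s|y}\Big).
\]
There is $\lambda\in(0,1]$ such that, for all $a\ge0$,
\[
\psi(a):=2a+ya^2-2\lambda(\gamma a+ya^2)+\lambda^2yBa^2\ \le\ 2a+a^2+\tfrac23a^3 .
\]
\end{lem}

\subsection{Proof of Proposition~\ref{prop:index}}

Both claims are trivial for $\ell=0$, so let $\ell\ge1$. All expectations are under $\prob_r$, conditionally on $x_1,x_2\in W_x$.

For (i), note that on $\mathcal I$ the minor $x_1-G_1$ has index at least $\ell-1$. So does $x-G_1$, because $x<x_1$. Lemma~\ref{lem:law}(1) gives $\E\mathcal Z_{\ell-1}(x-G_1)=1$. The claim follows from Lemma~\ref{lem:sph} and Markov's inequality.

For (ii), take $\lambda$ from Lemma~\ref{lem:scale}. Let $\widetilde M_i$ be $M_i$ with its last row and last column each multiplied by $\sqrt{\lambda/\tau}$. By Sylvester's law of inertia, $\widetilde M_i$ has the same index as $M_i$. Since $|h|\le y^{-2}$, the overlap is bounded away from $\pm1$ and $\tau\ge c$. Hence $\widetilde M_i$, which has the same minor as $M_i$, is regular on $\mathcal R$. By Lemma~\ref{lem:sph} and Markov's inequality, it suffices to show that
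\begin{equation}\label{eq:goal}
\E\big[\mathcal Z_\ell(\widetilde M_1)\,\mathcal Z_\ell(\widetilde M_2)\big]\le N^{O(1)} .
\end{equation}

\emph{Step 1: averaging over the matrices.} Write the two projections as
\[
P_i=\begin{pmatrix}A_i&\xi_i\\ \xi_i^T&a_i\end{pmatrix}.
\]
From $P_i^2=P_i$ we get $|\xi_i|^2=a_i(1-a_i)$, $\ \tr A_i^2=\ell-2a_i+a_i^2$ and $A_i\xi_i=(1-a_i)\xi_i$. By Lemma~\ref{lem:law}, the mean of $\widetilde M_i$ is $\mathrm{diag}(x,\dots,x,\lambda x/(1+h))$, up to $O(1/N)$ in norm. The Gaussian Laplace transform and $\theta x=y+1$ bound the left side of \eqref{eq:goal} by $C\iint e^{N\Phi/4}\,dP_1dP_2$, where
\begin{align*}
\Phi={}&\sum_{i=1,2}\Big\{2(y+1)\Big(1-\frac\lambda{1+h}\Big)a_i
+y\Big(-2a_i+a_i^2+2\lambda a_i(1-a_i)+\frac{\lambda^2b}{\tau^2}a_i^2\Big)\Big\}\\
&+2ys\tr A_1A_2+\frac{4y\lambda\rho}\tau\langle\xi_1,\xi_2\rangle .
\end{align*}

\emph{Step 2: averaging over the projections.} Let $\Pi_i$ project onto the range of $A_i$. Almost surely this range has dimension $\ell$ and contains $\xi_i$, and $0\le A_i\le\Pi_i$. With $\kappa^2=\tr\Pi_1\Pi_2$, the second line of $\Phi$ is therefore at most
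\[
2y|s|\kappa^2+\frac{4y\lambda|\rho|}\tau\,\kappa\sqrt{a_1a_2}
\ \le\ 2\kappa^2+\frac{\lambda^2y^2\rho^2}{\tau^2(1-|s|y)}(a_1^2+a_2^2),
\]
by completing the square in $\kappa$. Collecting terms gives $\Phi\le\psi(a_1)+\psi(a_2)+2\kappa^2$. The law of $P_i$ is invariant under rotations of the first $N-2$ coordinates. Hence $a_1,a_2,\Pi_1,\Pi_2$ are independent and the $\Pi_i$ are uniform. Lemmas~\ref{lem:scale} and~\ref{lem:beta} now give \eqref{eq:goal}. \qed

\section{Analysis of the overlap function}\label{sec:calc}

\subsection{Proof of Lemma~\ref{lem:Q}}

We have $(1+s)(m+ns)-2s(m+n)=(1-s)(m-ns)\ge0$. So \eqref{eq:Q} gives $g\le\frac{m-1}{2(m+n)}$, which is equivalent to $g(1)-g\ge\frac p{4n}\cdot\frac{\omega-1}{\omega+1}$. Thus
\[
0<Q(r)-Q(1)\le\frac12\log\omega-\frac{x^2}4\cdot\frac{\omega-1}{\omega+1},
\]
which is the first claim.

For the other two, let $\phi(z)=z/(1+z)^2$. This function increases on $[0,1]$, and it satisfies $\phi(z)=\phi(1/z)$ and $\phi(y)=x^{-2}$. The quotient rule gives
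\[
\frac{m'}{2m}=\frac{r\tau}\delta,\qquad
g'=\frac{pr^n(1-r^{2n}-ns^2\delta)}{(1-r^{2n}+ns\delta)^2}=\frac pn\cdot\frac{r\tau}\delta\,\phi(h),
\]
and therefore
\begin{equation}\label{eq:Qprime}
Q'(r)=\frac{m'}{2m}\big(x^2\phi(h)-1\big).
\end{equation}
The case $r=0$ is trivial, so put $r=e^{-t}$, and let dots denote derivatives in $t$. Set
\[
w=\frac1h=\frac1n\sum_{j=0}^{n-1}\cosh\big((n-1-2j)t\big),\qquad \eta=\sqrt w,\qquad
\Lambda=\log\omega=(n-1)t-\log w .
\]
As a sum of exponentials, $w$ is log-convex. So $\Lambda$ is concave. It is also increasing with $\Lambda(0)=0$, whence $\Lambda\ge t\dot\Lambda\ge0$.

Comparing power series gives $v(2+\cosh v)\ge3\sinh v$ for $v\ge0$. Hence $v\sinh v\ge3(\cosh^2v-1)/(\cosh v+2)$ for all real $v$. The right side is convex in $\cosh v$, so Jensen's inequality yields
\[
t\dot w\ge\frac{3(w^2-1)}{w+2}\ge\frac{3w(w-1)}{w+1}.
\]
Since $-\phi'(\eta)=(\eta-1)/(1+\eta)^3$, it follows that
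\[
-t\frac{d}{dt}\phi(\eta)\ \ge\ \frac32\cdot\frac{\eta(\eta-1)^2}{(1+\eta)^2(1+\eta^2)}
\ \ge\ \frac{\eta(\eta-1)^2(\eta^2+\eta+1)}{(1+\eta)^2(1+\eta^2)^2}=\phi(\eta)-\phi(w).
\]
Together with $\Lambda\ge t\dot\Lambda\ge0$, this shows that $\frac d{dt}\big(\phi(\eta)\Lambda\big)\le\phi(w)\dot\Lambda$. Integrating \eqref{eq:Qprime}, we get
\[
0<2\big(Q(r)-Q(1)\big)=\Lambda-x^2\int_0^t\phi(w)\,d\Lambda\le\Lambda\big(1-x^2\phi(\eta)\big).
\]
So $\phi(\eta)<\phi(y)$, which means $\eta>y$. This is the second claim.

Finally, $h$ is increasing in $r$, so $h\le1/y$ on all of $[0,r]$. There $Q'\le0$ by \eqref{eq:Qprime}, and hence $Q(r)\le Q(0)=0$. \qed

\subsection{Proof of Lemma~\ref{lem:scale}}\label{sec:scale}

Replacing $r$ by $|r|$ leaves $B$ unchanged and does not increase $\gamma$, so let $r\ge0$. Put $\beta=2$ if $y\le3$, and $\beta=1+2/y$ if $y>3$. We first show that
\begin{equation}\label{eq:B}
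\tau^2B\le\beta(1+1/y).
\end{equation}
By Lemma~\ref{lem:Q}, $sy=hy/\omega\le1/\omega$. Hence
\[
\tau^2B\le b+y\,r^{2p-6}\omega(\omega-1).
\]
We will also use that the bound on $x^2=(y+1)^2/y$ in Lemma~\ref{lem:Q} is increasing in $\omega$: it equals $4L\coth L$ with $L=\frac12\log\omega$.

If $p=3$, then $b=0$ and $\omega\le2$. Thus $x^2<6\log2<25/6$, so $y<3/2$, and $\tau^2B\le2y\le2+2/y$.

Now let $p\ge4$. From $r^{2n-2}\le e^{-\nu}\le1/(1+\nu)$ we get $1-r^{2n}\ge n\delta/(1+\nu)$, that is, $\omega\le1+\nu$. With $h\le y^{-2}$, this gives
\begin{equation}\label{eq:B2}
\tau^2B\le1+|K|+\nu r^{p-4}/y .
\end{equation}
Since $\nu\le2+(p-4)\delta\le2e^{(p-4)\delta/2}$, we have $\nu r^{p-4}\le2$. As $|K|\le1$, this proves \eqref{eq:B} for $y\le3$.

If $y>3$, then $\omega>2y+1$. Otherwise Lemma~\ref{lem:Q} would give $y+1<2\log(2y+1)$, which fails at $y=3$ because $e^2>7$, and beyond by comparing derivatives. Hence $\nu>2y>6$. It follows that $|K|\le\frac12\nu^2r^{p-4}$. Also $(p-4)\delta=\nu-2\delta\ge4$, so
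\[
r^{p-4}\le\exp\Big(-\frac{p-4}2\Big(\delta+\frac{\delta^2}2\Big)\Big)\le e^{-\nu/2}.
\]
Now \eqref{eq:B2} gives
\[
y(\tau^2B-1)\le\big(\tfrac14\nu^3+\nu\big)e^{-\nu/2}\le60e^{-3}<3,
\]
because the middle expression decreases for $\nu\ge6$ and $e^3>20$. Since $1+3/y\le\beta(1+1/y)$, this completes the proof of \eqref{eq:B}.

Pairing the terms of $m=\sum_{j<n}r^{2j}$ from the two ends gives $m\le n(1+s^2)/2$. This implies $\tau^2\ge1-h^2\ge1-y^{-4}$. Choose
\[
\lambda=\frac{(y-1)(y^2+1)}{\beta y^3}\in(0,1].
\]
Then $\lambda B\le1$ by \eqref{eq:B}, and $\lambda y\ge(y-1)/\beta$. Moreover $h\le y^{-2}$ gives $\gamma\ge y(y-1)/(y^2+1)$, so $\lambda\gamma\ge(y-1)^2/(\beta y^2)$. For $a>0$ we obtain
\[
\frac{\psi(a)-2a-a^2-\frac23a^3}a\ \le\
\frac{(y-1)(\beta-1)}\beta\,a-\frac{2(y-1)^2}{\beta y^2}-\frac23a^2 .
\]
This quadratic is nonpositive as soon as $3(\beta-1)^2y^2\le16\beta$. For $y\le3$ that follows from $27\le32$, and for $y>3$ from $12\le16$. \qed

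\appendix
\section{Covariance computations}

We prove Lemma~\ref{lem:law}. Rotate so that the great circle through $\sigma_1,\sigma_2$ lies in the plane of the last two coordinates. Parametrize it by an angle $\varphi$, with $\sigma_1$ at $0$ and $\sigma_2$ at $\alpha=\arccos r$. For $j\le k\le N-2$, let $F$, $F_j$ and $F_{jk}$ be the restrictions of $f$, $\partial_jf$ and $\partial_j\partial_kf$ to the circle. They involve disjoint sets of coefficients, so they are independent. They are stationary, with covariances
\[
\cos^p\varphi,\qquad p\cos^n\varphi,\qquad pn(1+\mathbf 1_{j=k})\cos^{p-2}\varphi .
\]
The spherical gradient is $((F_j)_j,F')$. The Hessian has blocks $F_{jk}-pF\mathbf 1_{j=k}$, $F_j'$ and $F''$. This gives the block form, the independence, and (1).

For (2), regress $F_j'(0)$ and $F_j'(\alpha)$ on $F_j(0)$ and $F_j(\alpha)$. Divided by $pn$, the residual variance and covariance are
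\[
1-\frac{ns^2\delta}{1-r^{2n}}=\tau,\qquad
r^n-(n-1)r^{n-2}\delta-\frac{nr^{3n-2}\delta}{1-r^{2n}}=\rho .
\]

The correlation of $F'(0)$ with $F'(\alpha)$ is $\chi=r^p-ns\delta$, and its squared correlation with $F(\alpha)$ is $pr^{2n}\delta$. Since $F(\alpha)$ and $F'(\alpha)$ are independent, $1-\chi^2\ge pr^{2n}\delta$. As $\chi=0$ at $r=0$, we get $1-\chi^2\ge c\delta$, as used in Section~\ref{sec:bounds}.

For (3), note that $F(0)+F(\alpha)$ and $F'(0)-F'(\alpha)$ are both uncorrelated with $F'(0)+F'(\alpha)$. Regressing the first on the second leaves the variance
\[
2(1+r^p)-\frac{2pr^{2n}\delta}{1-\chi}=\frac{2(1-r^{2n}+ns\delta)}{1-r^p+ns\delta}=\frac2{1-g}.
\]

For (4), we condition on $F(0),F(\alpha),F'(0),F'(\alpha)$. By Hermite interpolation, these four values of a binary form of degree $p\ge3$ can be prescribed freely. So they form a nondegenerate Gaussian vector, and the regression coefficients are continuous in $r$. Put $U=\cos\varphi$ and $V=\cos(\varphi-\alpha)$. The conditional mean of $F$ is the unique combination of $U^p,V^p,U^nV,UV^n$ that takes the prescribed values. For the values $1,1,0,0$ it is
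\[
T(U,V)=\frac{(1+ns)(U^p+V^p)-pr^n(U^nV+UV^n)}{1-r^{2n}+ns\delta},
\]
since $T$ is symmetric and homogeneous, with $\partial_UT(1,r)=p$ and $\partial_VT(1,r)=0$. Its second derivative in $\varphi$ at either point is
\[
-p+\delta\,\partial_V^2T(1,r)=-p+p\,\frac{(1+s)h}{1+h}=-\frac{p\tau}{1+h},
\]
which gives the mean of $q_i$.

If $p=3$, the four values determine $F$, so we may take $b=0$. If $p\ge4$, the process $F''+pF$ has covariance $(\partial_\varphi^2+p)^2\cos^p\varphi$, which equals $2pn$ at $0$ and $2pnK$ at $\alpha$. Hence $|K|\le1$, and the covariance matrix of $F''+pF$ at the two points is at most $2pn(1+|K|)$ times the identity. Conditioning fixes $F$ at those points and can only decrease a Gaussian covariance matrix. This proves (4). \qed

\begin{thebibliography}{99}

\bibitem{ABC} A.~Auffinger, G.~Ben Arous and J.~\v{C}ern\'y. Random matrices and complexity of spin glasses. \emph{Comm. Pure Appl. Math.} 66 (2013), 165--201.

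\bibitem{AG} A.~Auffinger and J.~Gold. The number of saddles of the spherical $p$-spin model. arXiv:2007.09269, 2020.

\bibitem{AW} J.-M.~Aza\"is and M.~Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{GH1} A.~Guionnet and J.~Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.} 48 (2020). arXiv:1810.01188.

\bibitem{GH2} A.~Guionnet and J.~Husson. Asymptotics of $k$ dimensional spherical integrals and applications. \emph{ALEA} 19 (2022). arXiv:2101.01983.

\bibitem{GM} A.~Guionnet and M.~Ma\"ida. A Fourier view on the $R$-transform and related asymptotics of spherical integrals. \emph{J. Funct. Anal.} 222 (2005), 435--490.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem{Ros} V.~Ros. Distribution of rare saddles in the $p$-spin energy landscape. \emph{J. Phys. A} 53 (2020). arXiv:1912.04708.

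\bibitem{RBC} V.~Ros, G.~Biroli and C.~Cammarota. Complexity of energy barriers in mean-field glassy systems. \emph{EPL} 126 (2019). arXiv:1809.05440.

\bibitem{Sub} E.~Subag. The complexity of spherical $p$-spin models---a second moment approach. \emph{Ann. Probab.} 45 (2017), 3385--3450.

\bibitem{Survey} E.~Subag. Geometry of spherical spin glasses. arXiv:2601.15966, 2026.

\bibitem{SZ} E.~Subag and O.~Zeitouni. Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies. \emph{J. Math. Phys.} 62 (2021). arXiv:2109.03163.

\end{thebibliography}
\end{document}
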